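\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ltheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\emp}{\mathsf e}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Prob}{\mathcal P}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}

\title{A short proof of low emergence for partially hyperbolic skew-products with circle fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costa and Poletti proved that partially hyperbolic skew-products with circle fibers over Axiom~A diffeomorphisms have emergence $O(\eps^{-1})$. We give a short proof, which yields the bound $\ell\lceil1/\eps\rceil$, where $\ell$ is the number of attractors of the base. After cutting the fibers open, we show that the accumulation points of typical empirical measures are totally ordered, so that a single real number determines each of them. The proof needs no $u$-Gibbs measures, no invariance principle and no classification of invariant multigraphs.
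\end{abstract}

\maketitle

\section{Introduction}

The statistics of an orbit of a continuous map $F\colon M\to M$ are recorded by its \emph{empirical measures}
\[
\emp_n(z):=\frac1n\sum_{j=0}^{n-1}\delta_{F^j(z)} .
\]
We write $\acc(z)$ for the set of weak-$*$ accumulation points of this sequence. The \emph{basin} $B(\mu)$ of an invariant measure consists of the points with $\acc(z)=\{\mu\}$, and $\mu$ is \emph{physical} when its basin has positive volume.

For Axiom~A diffeomorphisms, finitely many physical measures account for almost every orbit \cite{Sin72,Bow75,Rue76}, and Palis \cite{Pal00} conjectured that this picture is typical. Viana and Yang \cite{VY13} established it for generic partially hyperbolic skew-products with circle fibers. Without genericity it fails. There may be a continuum of limit measures, as for a product with the identity, and the empirical measures may diverge almost everywhere \cite{CYZ20,BC25}.

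Berger's \emph{emergence} \cite{Ber17} quantifies such failures: $\mathcal E_{\Leb}(F)(\eps)$ counts the measures needed to describe the statistics of $F$ with mean error $\eps$. It can grow faster than every power of $1/\eps$ \cite{BB21}, and it is called \emph{low} when it is bounded by such a power. Costa and Santiago \cite{CS26} showed that $C^2$ immersions of the circle have low emergence. The purpose of this paper is to give a simpler proof of the following result of Costa and Poletti \cite{CP26}.

\begin{ltheorem}\label{thm:low}
If $F$ is a $C^{1+}$ partially hyperbolic skew-product with circle fibers whose base is an Axiom~A diffeomorphism, then the emergence of $F$ is low.
\end{ltheorem}

The proof in \cite{CP26} separates the ergodic $u$-Gibbs measures according to the sign of their center exponent. For negative exponents it uses a result on basins from \cite{CYZ20}. For nonnegative exponents it combines Furstenberg's classification \cite{Fur61} with the invariance principle \cite{AV10} to obtain continuous invariant multigraphs, proves that they form a compact family, and interpolates this family by a rectifiable curve of measures.

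Two observations let us skip these steps. First, measurable invariant graphs are already barriers for the empirical measures of \emph{all} points in a typical fiber. For interval fibers this forces the accumulation points to be totally ordered, whatever the exponents. Second, circle fibers reduce to interval fibers: we take $F$ itself, with an ergodic measure, as a new base, and cut each circle at the new base point. Hyperbolicity is then needed only to attach Lebesgue almost every orbit to an orbit in a typical fiber.

From \cite{CP26} we keep the ideas of trapping an orbit between neighboring graphs and of coupling ordered graphs fiber by fiber, but we use none of its results. Extracting invariant graphs from quantiles of conditional measures is classical \cite{Fur61}, \cite[Section~1.8]{Arn98}, as is the quantile coupling \cite[Chapter~2]{Vil03}. Our cut is a form of the two-point motion used in random dynamics.

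\subsection*{AI Declaration}
This paper, including its proofs, was written by an AI system.

\section{Definitions and Statements}\label{sec:def}

For a compact metric space $M$, let $\Prob(M)$ be the space of Borel probability measures with the Wasserstein distance
\[
W_1(\nu,\nu'):=\inf\Bigl\{\int d\,\mathrm d\rho:\ \rho\in\Prob(M\times M)\text{ has marginals }\nu,\nu'\Bigr\},
\]
which metrizes the weak-$*$ topology. When $M$ is a Riemannian manifold with normalized volume $\Leb$, the \emph{emergence} $\mathcal E_{\Leb}(F)(\eps)$ is the least $K$ for which some $\nu_1,\dots,\nu_K\in\Prob(M)$ satisfy
\begin{equation}\label{eq:emergence}
\limsup_{n\to\infty}\int\min_{1\le j\le K}W_1(\emp_n(z),\nu_j)\,d\Leb(z)\le\eps .
\end{equation}
We call two points \emph{asymptotic} if the distance between their $n$-th iterates tends to $0$ as $n\to+\infty$. Asymptotic points have the same set $\acc$.

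Our setting is that of \cite{CP26}. Let $f$ be an Axiom~A diffeomorphism of a compact manifold $N$, with splitting $E^s\oplus E^u$ over $\Omega(f)$, and let $\ell$ be its number of attractors. Let
\[
F\colon N\times\Sone\to N\times\Sone,\qquad F(x,\theta)=(f(x),f_x(\theta)),
\]
be a $C^{1+\alpha}$ diffeomorphism whose fiber maps $f_x$ preserve orientation. We take $\Sone=\mathbb R/\mathbb Z$ with the product metric on $N\times\Sone$, denote by $\pi$ the projection to $N$, and write $f_x^n=f_{f^{n-1}(x)}\circ\dots\circ f_x$. Partial hyperbolicity means that, for some $k\ge1$,
\begin{equation}\label{eq:ph}
2\,\|Df^k|_{E^s(x)}\|<(f_x^k)'(\theta)<\tfrac12\,\|(Df^k|_{E^u(x)})^{-1}\|^{-1}
\qquad\text{for all }(x,\theta)\in\Omega(f)\times\Sone,
\end{equation}
where an inequality is dropped if its bundle is trivial. An invariant measure is \emph{$u$-Gibbs} if its conditional measures on strong unstable manifolds are absolutely continuous. The \emph{center exponent} of an ergodic measure $\nu$ is $\lambda^c(\nu):=\int\log f_x'(\theta)\,d\nu(x,\theta)$.

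Besides Theorem~\ref{thm:low}, Costa and Poletti prove the next two theorems, the second with an unspecified constant.

\begin{ltheorem}\label{thm:dichotomy}
Lebesgue almost every $z\in N\times\Sone$ satisfies one of the following:
\begin{itemize}
\item $z\in B(\nu)$ for an ergodic $u$-Gibbs measure $\nu$ with $\lambda^c(\nu)<0$;
\item $\acc(z)$ lies in the segment joining two ergodic $u$-Gibbs measures $\nu^-,\nu^+$, possibly equal, with $\lambda^c(\nu^\pm)\ge0$.
\end{itemize}
\end{ltheorem}

\begin{ltheorem}\label{thm:bound}
For every $\eps>0$ we have $\mathcal E_{\Leb}(F)(\eps)\le\ell\,\lceil1/\eps\rceil$. In particular, $\mathcal E_{\Leb}(F)(\eps)=O(\eps^{-1})$.
\end{ltheorem}

Theorem~\ref{thm:bound} contains Theorem~\ref{thm:low}. Its proof occupies Sections~\ref{sec:interval}--\ref{sec:bound} and uses only the first inequality in \eqref{eq:ph}. Theorem~\ref{thm:dichotomy} plays no role in that proof; we recover it in Section~\ref{sec:gibbs}.

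\section{Invariant measures of interval skew-products}\label{sec:interval}

In this section $g$ is a homeomorphism of a compact metric space $Y$, $\mu$ is an ergodic $g$-invariant probability measure, and
\[
G\colon Y\times[0,1]\to Y\times[0,1],\qquad G(y,t)=(g(y),g_y(t)),
\]
is a continuous map such that each $g_y$ is an increasing homeomorphism of $[0,1]$. We use the sum metric on $Y\times[0,1]$, and denote by $\cM_\mu(G)$ the set of $G$-invariant probability measures that project to $\mu$.

\subsection*{Invariant graphs and quantiles}

An \emph{invariant graph} is a Borel function $\varphi\colon Y\to[0,1]$ with $g_y(\varphi(y))=\varphi(g(y))$ for $\mu$-a.e.\ $y$; the constant $0$ is an example. Equalities and inequalities between graphs are understood $\mu$-almost everywhere. The image $\mu_\varphi$ of $\mu$ under $y\mapsto(y,\varphi(y))$ is an ergodic element of $\cM_\mu(G)$.

Invariant graphs are \emph{totally ordered}. Indeed, the sets $\{\varphi<\psi\}$, $\{\varphi=\psi\}$ and $\{\varphi>\psi\}$ are invariant modulo $\mu$, so one of them has full measure. In particular, $\varphi<\psi$ if and only if $\int\varphi\,d\mu<\int\psi\,d\mu$.

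Let $\eta\in\cM_\mu(G)$ have conditional measures $\eta_y$ on the fibers. Its \emph{quantiles} are the functions
\[
Q^\eta_r(y):=\min\{s\in[0,1]:\eta_y([0,s])\ge r\},\qquad 0<r<1 .
\]
They are jointly measurable in $(r,y)$ and nondecreasing in $r$. Since $g$ is invertible, $(g_y)_*\eta_y=\eta_{g(y)}$ almost everywhere. As $g_y$ is an increasing homeomorphism, each $Q^\eta_r$ is therefore an invariant graph. Finally, $r\mapsto Q^\eta_r(y)$ sends Lebesgue measure to $\eta_y$, so
\begin{equation}\label{eq:quantile}
\eta=\int_0^1\mu_{Q^\eta_r}\,dr
\qquad\text{and}\qquad
h(\eta):=\int s\,d\eta(y,s)=\int_0^1\!\!\int Q^\eta_r\,d\mu\,dr .
\end{equation}
We call $h(\eta)\in[0,1]$ the \emph{height} of $\eta$.

\subsection*{The order of the accumulation points}

If $y\in B(\mu)$, then $\acc(y,t)\subset\cM_\mu(G)$ for every $t$. For such $y$ we collect all the quantiles of all the accumulation points in the set
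\[
\cQ(y,t):=\{Q^\eta_r:\ \eta\in\acc(y,t),\ 0<r<1\}.
\]

\begin{lemma}\label{lem:barrier}
Let $\varphi$ be an invariant graph. Then $\mu$-a.e.\ $y$ belongs to $B(\mu)$ and has the following property. If $t\le\varphi(y)$, every element of $\cQ(y,t)$ is $\le\varphi$; if $t\ge\varphi(y)$, every element of $\cQ(y,t)$ is $\ge\varphi$.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $(y,\varphi(y))\in B(\mu_\varphi)$ for $\mu$-a.e.\ $y$. Fix such a $y$; it belongs to $B(\mu)$. Let $t\le\varphi(y)$ and $\eta\in\acc(y,t)$. For a continuous function $c\colon Y\to\mathbb R$, the observable $(w,s)\mapsto(s-c(w))^+$ is continuous and nondecreasing in $s$. Its averages along the orbit of $(y,t)$ are thus at most its averages along the orbit of $(y,\varphi(y))$. In the limit,
\[
\int(s-c(w))^+\,d\eta(w,s)\le\int(\varphi-c)^+\,d\mu .
\]
Let $c\to\varphi$ in $L^1(\mu)$. Because $\eta$ projects to $\mu$, we get $\int(s-\varphi(w))^+\,d\eta=0$. Hence $\eta_w([0,\varphi(w)])=1$ almost everywhere, and $Q^\eta_r\le\varphi$ for all $r$. For $t\ge\varphi(y)$, use $(c(w)-s)^+$ instead.
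\end{proof}

\begin{proposition}\label{prop:order}
There is a set $Y_0\subset B(\mu)$ of full $\mu$-measure with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $y\in Y_0$ and $t\in[0,1]$, no invariant graph lies strictly between two elements of $\cQ(y,t)$.
\item Let $A$ be the union of the sets $\acc(y,t)$ over $y\in Y_0$ and $t\in[0,1]$. Then
\[
W_1(\eta,\eta')\le|h(\eta)-h(\eta')|\qquad\text{for all }\eta,\eta'\in A .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a countable family $D$ of invariant graphs whose integrals are dense in the set of integrals of all invariant graphs. Let $Y_0$ be a full-measure set on which Lemma~\ref{lem:barrier} holds for every $\varphi\in D$.

(i) Suppose that $\psi<\varphi<\psi'$ with $\psi,\psi'\in\cQ(y,t)$. Since the order is determined by the integrals, we may take $\varphi\in D$. By Lemma~\ref{lem:barrier}, $t\le\varphi(y)$ gives $\psi'\le\varphi$, and $t\ge\varphi(y)$ gives $\psi\ge\varphi$. Both are impossible.

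(ii) Write $Q_r$ and $Q'_r$ for the quantiles of $\eta$ and $\eta'$. We claim that either $Q_r\le Q'_r$ for all $r$, or $Q_r\ge Q'_r$ for all $r$. Otherwise $Q_a<Q'_a$ and $Q_b>Q'_b$ for some $a\ne b$. Exchanging $\eta$ and $\eta'$ if necessary, we may assume $a<b$. Then
\[
Q_a<Q'_a\le Q'_b<Q_b ,
\]
so the invariant graph $Q'_a$ lies strictly between two quantiles of $\eta$, contrary to (i).

By \eqref{eq:quantile}, the image of $\mu\times dr$ under $(w,r)\mapsto\bigl((w,Q_r(w)),(w,Q'_r(w))\bigr)$ has marginals $\eta$ and $\eta'$. By the claim, $Q_r-Q'_r$ has constant sign. Therefore
\[
W_1(\eta,\eta')\le\int_0^1\!\!\int|Q_r-Q'_r|\,d\mu\,dr=|h(\eta)-h(\eta')|.\qedhere
\]
\end{proof}

\section{Reduction to interval fibers}\label{sec:reduction}

We return to $F$. For $x\in N$, let $W^s(x)$ be the set of points asymptotic to $x$ under $f$, and put $W^s(X):=\bigcup_{x\in X}W^s(x)$. Besides the stable manifold theorem and the local product structure, we use three classical facts about the $C^{1+\alpha}$ Axiom~A diffeomorphism $f$. Local unstable manifolds have a fixed small size.
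\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} If $\Lambda_1,\dots,\Lambda_\ell$ are the attractors of $f$, then $\bigcup_iW^s(\Lambda_i)$ has full volume in $N$. See \cite[Chapters~3 and~4]{Bow75}, and \cite[Theorem~F]{AP08} for this regularity.
\item\label{H2} Each $\Lambda_i$ is the support of an ergodic measure $m_i$, its SRB measure, whose conditional measures on local unstable manifolds are equivalent to the leaf volume. See \cite{Bow75,Rue76} and \cite[Sections~2 and~4]{CLP17}.
\item\label{H3} The stable lamination is absolutely continuous: if $p\in\Lambda_i$ and $Z\subset W^u_{\mathrm{loc}}(p)$ has zero leaf volume, then $W^s(Z)$ has zero volume in $N$. See \cite[Chapter~8]{BP07}.
\end{enumerate}
Fix one attractor $\Lambda$, with SRB measure $m$.

\subsection*{Cutting the circle}

Set $Y:=\Lambda\times\Sone$ and $g:=F|_Y$. Choose an ergodic $g$-invariant measure $\mu$ with $\pi_*\mu=m$. One exists: any accumulation point of the empirical measures of a point of $Y$ over $B(m)$ projects to $m$, and so does almost every one of its ergodic components, since $m$ is ergodic.

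For $y=(p,\xi)\in Y$ and $t\in[0,1]$, define
\[
g_y(t):=\int_\xi^{\xi+t}f_p'(s)\,ds,
\qquad
P(y,t):=(p,\xi+t).
\]
Thus $g_y(t)$ is the length of the image of the arc from $\xi$ to $\xi+t$. Each $g_y$ is an increasing homeomorphism of $[0,1]$, and $G(y,t):=(g(y),g_y(t))$ is a skew-product as in Section~\ref{sec:interval}. The map $P\colon Y\times[0,1]\to N\times\Sone$ is $1$-Lipschitz, and it sends $\{y\}\times[0,1]$ onto the whole circle $\{p\}\times\Sone$. Moreover, $f_p(\xi+t)=f_p(\xi)+g_y(t)$, that is, $F\circ P=P\circ G$. By compactness it follows that
\begin{equation}\label{eq:factor}
\acc(P(y,t))=P_*\acc(y,t),
\end{equation}
where the left side refers to $F$ and the right side to $G$.

\subsection*{Stable manifolds}

The next two lemmas are standard. The first is the usual reason why SRB measures are physical, and the second is the existence of stable holonomies (compare \cite{AV10}). We include the proofs.

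\begin{lemma}\label{lem:base}
If $X\subset\Lambda$ is a Borel set with $m(X)=1$, then $W^s(\Lambda)\setminus W^s(X)$ has zero volume.
\end{lemma}

\begin{proof}
If $\Lambda$ is a periodic sink, then $X=\Lambda$. Otherwise, by \ref{H2}, the set $Z_p:=W^u_{\mathrm{loc}}(p)\setminus X$ has zero leaf volume for a dense set of $p\in\Lambda$. By the local product structure and compactness, there are finitely many such points $p_j$ such that every $W^s(x)$, $x\in\Lambda$, meets some $W^u_{\mathrm{loc}}(p_j)$. Then $W^s(\Lambda)\setminus W^s(X)\subset\bigcup_jW^s(Z_{p_j})$, which has zero volume by \ref{H3}.
\end{proof}

\begin{lemma}\label{lem:fiber}
If $p\in\Lambda$ and $x\in W^s(p)$, then every point $(x,\theta)$ is asymptotic to a point of $\{p\}\times\Sone$.
\end{lemma}

\begin{proof}
We may assume $x\neq p$ and, replacing $F$ by $F^k$, that $k=1$ in \eqref{eq:ph}. Put
\[
p_n=f^n(p),\qquad(x_n,\theta_n)=F^n(x,\theta),\qquad d_n=d(p_n,x_n),\qquad b_n=\min_{\Sone}f'_{p_n},\qquad b=\inf_nb_n>0 .
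\]
We have $d_n\to0$, and $x_n$ eventually lies in the local stable manifold of $p_n$. These manifolds are uniformly $C^1$ and tangent to $E^s$, so $d_{n+1}\le(\|Df|_{E^s(p_n)}\|+o(1))\,d_n$. By \eqref{eq:ph}, $d_{n+1}\le\frac23b_nd_n$ for all $n$ beyond some $n_0$. Also $d(f_{p_n}(\theta_n),\theta_{n+1})\le Cd_n$, where $C$ is a Lipschitz constant of $F$.

Let $R=3C/b$, and let $I_n\subset\Sone$ be the closed ball of radius $Rd_n$ about $\theta_n$. For $n\ge n_0$, the set $f_{p_n}(I_n)$ contains the closed ball about $f_{p_n}(\theta_n)$ of radius $b_nRd_n\ge Rd_{n+1}+Cd_n$, and hence contains $I_{n+1}$. The nonempty compact sets $(f^n_p)^{-1}(I_n)$, $n\ge n_0$, therefore decrease. If $\xi$ is in their intersection, then $(p,\xi)$ is asymptotic to $(x,\theta)$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $Y_0\subset Y$ have full $\mu$-measure. For Lebesgue almost every $z\in W^s(\Lambda)\times\Sone$ there are $y\in Y_0$ and $t\in[0,1]$ such that $\acc(z)=P_*\acc(y,t)$.
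\end{proposition}

\begin{proof}
By regularity of $\mu$, we may shrink $Y_0$ so that it is $\sigma$-compact. Then $X:=\pi(Y_0)$ is Borel and $m(X)=1$. By Lemmas~\ref{lem:base} and~\ref{lem:fiber}, almost every $z\in W^s(\Lambda)\times\Sone$ is asymptotic to a point of $\{p\}\times\Sone$ for some $p\in X$. This circle contains some $y\in Y_0$, so all its points have the form $P(y,t)$. Now apply \eqref{eq:factor}.
\end{proof}

\section{An upper bound for the emergence of \texorpdfstring{$F$}{F}}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Fix an attractor $\Lambda$, and let $Y_0$ and $A$ be given by Proposition~\ref{prop:order} for the map $G$ of Section~\ref{sec:reduction}. Divide $[0,1]$ into $\lceil1/\eps\rceil$ intervals of length at most $\eps$. For each interval that meets $h(A)$, pick one measure of $A$ whose height lies in it. By Proposition~\ref{prop:order}(ii), every element of $A$ is within $\eps$ of a chosen measure. Since $P$ is $1$-Lipschitz, so is $P_*$, and every element of $P_*A$ is within $\eps$ of the image of a chosen measure. By Proposition~\ref{prop:reduction}, $\acc(z)\subset P_*A$ for almost every $z\in W^s(\Lambda)\times\Sone$.

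Do this for each attractor. By \ref{H1}, we obtain $\nu_1,\dots,\nu_K$, with $K\le\ell\lceil1/\eps\rceil$, such that for almost every $z$ each element of $\acc(z)$ is within $\eps$ of some $\nu_j$. Since $\Prob(N\times\Sone)$ is compact,
\[
\limsup_{n\to\infty}\ \min_{1\le j\le K}W_1(\emp_n(z),\nu_j)\le\eps\qquad\text{for Lebesgue almost every }z .
\]
These functions are uniformly bounded, so Fatou's lemma gives \eqref{eq:emergence}, as in \cite[Proposition~2.6]{CS26}.
\end{proof}

This also completes the proof of Theorem~\ref{thm:low}.

\section{\texorpdfstring{$u$}{u}-Gibbs measures}\label{sec:gibbs}

It remains to prove Theorem~\ref{thm:dichotomy}. We keep the notation of Section~\ref{sec:reduction}, and use one more known fact, which applies because $\Lambda\times\Sone$ is a partially hyperbolic attracting set of a $C^{1+\alpha}$ diffeomorphism.
\begin{enumerate}[label=(H\arabic*),start=4]
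\item\label{H4} For Lebesgue almost every $z\in W^s(\Lambda)\times\Sone$, every $\eta\in\acc(z)$ is $u$-Gibbs, and so is almost every ergodic component of $\eta$. See \cite[Section~11.2]{BDV05} and \cite[Theorem~C and Corollary~2.15]{CYZ20}.
\end{enumerate}

For an invariant graph $\varphi$ of $G$, put $\lambda(\varphi):=\int\log g_y'(\varphi(y))\,d\mu(y)$. Since $g'_{(p,\xi)}(t)=f'_p(\xi+t)$, we have $\lambda(\varphi)=\lambda^c(P_*\mu_\varphi)$. The next proof uses the edge of a fiberwise basin as an invariant graph, a device familiar from the study of Kan's example \cite{BM08}.

\begin{lemma}\label{lem:exponent}
The set $Y_0$ in Proposition~\ref{prop:order} can be chosen so that, whenever $y\in Y_0$ and $\cQ(y,t)$ contains two graphs $\varphi^-<\varphi^+$, we have $\lambda(\varphi^\pm)\ge0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:order}(i), such graphs are \emph{adjacent}: no invariant graph lies strictly between them. There are only countably many adjacent pairs, because the intervals $(\int\varphi^-d\mu,\int\varphi^+d\mu)$ are pairwise disjoint. So it suffices to fix an adjacent pair with a negative exponent, and to show that for $\mu$-a.e.\ $y$ no set $\cQ(y,t)$ contains both graphs. We assume $\lambda(\varphi^-)<0$; the other case is symmetric.

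Let $J_y$ be the set of $s$ for which $(y,s)$ is asymptotic to $(y,\varphi^-(y))$. By monotonicity $J_y$ is an interval, and $g_y(J_y)=J_{g(y)}$ almost everywhere. The function $\psi(y):=\sup J_y$ is Borel, being the supremum of $\varphi^-(y)$ and the rationals in $J_y$. Hence $\psi$ is an invariant graph.

Put $\kappa=-\lambda(\varphi^-)/2$, and choose $\delta>0$ such that $g_w'(s)\le e^\kappa g_w'(s')$ for all $w\in Y$ and $|s-s'|\le\delta$. By Birkhoff's theorem, $a_n:=e^{n\kappa}(g_y^n)'(\varphi^-(y))\to0$ for $\mu$-a.e.\ $y$. If $|s-\varphi^-(y)|\le\delta/\sup_{n\ge0}a_n$, then the mean value theorem gives, by induction on $n$,
\[
|g^n_y(s)-g^n_y(\varphi^-(y))|\le a_n\,|s-\varphi^-(y)| .
\]
So $J_y$ is a neighborhood of $\varphi^-(y)$ in $[0,1]$. As $\varphi^-<1$, we get $\psi>\varphi^-$, and then $\psi\ge\varphi^+$ by adjacency.

Thus $[\varphi^-(y),\varphi^+(y))\subset J_y$ for $\mu$-a.e.\ $y$. Take such a $y$ for which Lemma~\ref{lem:barrier} holds for both graphs. If $t<\varphi^+(y)$, then either $t\le\varphi^-(y)$ or $\cQ(y,t)=\cQ(y,\varphi^-(y))$, and in both cases $\varphi^+\notin\cQ(y,t)$. If $t\ge\varphi^+(y)$, then $\varphi^-\notin\cQ(y,t)$.
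\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
By \ref{H1}, it suffices to consider $z\in W^s(\Lambda)\times\Sone$ satisfying \ref{H4} and the conclusion of Proposition~\ref{prop:reduction}, with $Y_0$ as in Lemma~\ref{lem:exponent}. Write $\acc(z)=P_*\acc(y,t)$ with $y\in Y_0$. By Proposition~\ref{prop:order}(i) and the total order, $\cQ(y,t)$ has at most two elements, say $\varphi^-\le\varphi^+$. The measures $\nu^\pm:=P_*\mu_{\varphi^\pm}$ are ergodic, and by \eqref{eq:quantile} every element of $\acc(z)$ is a convex combination of them.

We have $\varphi^-=Q^\eta_r$ for some $\eta\in\acc(y,t)$ and $r\in(0,1)$. Then $Q^\eta_a=\varphi^-$ for all $a\le r$, so $P_*\eta\ge r\nu^-$. Hence $\nu^-$ is an ergodic component of $P_*\eta\in\acc(z)$ with positive weight, and it is $u$-Gibbs by \ref{H4}. Symmetrically, $\nu^+$ is $u$-Gibbs.

If $\varphi^-<\varphi^+$, Lemma~\ref{lem:exponent} gives the second alternative. If $\varphi^-=\varphi^+$, then $z\in B(\nu^-)$, and the sign of $\lambda^c(\nu^-)$ decides which alternative holds.
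\end{proof}

\end{document}
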